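\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ffi}{\varphi}
\newcommand{\ba}{\bar{\mfa}}
\newcommand{\bI}{\bar{I}}
\newcommand{\bJ}{\bar{J}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The homogeneous Kustin-Miller construction]{A short proof of the homogeneous Kustin-Miller construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

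\keywords{Gorenstein ideal, liaison, free resolution, unprojection}
\subjclass[2020]{13H10, 13C40, 13D02}

\begin{document}

\begin{abstract}
G\"unt\"urk\"un and Nagel showed that two links lead from a pair of homogeneous Gorenstein ideals $\mfb \subset \mfa$ to a new Gorenstein ideal $I$, and they found generators and a free resolution of $I$. We derive these results from one observation. Modulo $\mfb$, the ideal between the two links has two generators, and it is resolved by the dual of a single mapping cone. Setting one of the generators equal to zero gives $R/I$.
\end{abstract}

\maketitle

\section{Introduction}

Kustin and Miller \cite{KM} discovered how to build a new Gorenstein ideal from Gorenstein ideals $\mfb \subset \mfa$ of grades $g-1$ and $g$, and they related their construction to linkage in \cite{KM2}. G\"unt\"urk\"un and Nagel \cite{GN} gave a graded version that needs no new variable. They pass from $\mfa$ to an ideal $I$ by two links
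\[
\mfa \sim_{(\mfb, y)} J \sim_{(\mfb, z)} I .
\]
Their main result \cite[Theorem 3.1]{GN} says that $I$ is Gorenstein and lists its generators. To prove it they resolve both linking ideals, form a mapping cone for each link, and then simplify a presentation matrix. A separate argument gives a smaller resolution of $I$ \cite[Theorem 4.1]{GN}. It uses multiplicative structures on the resolutions of $R/\mfa$ and $R/\mfb$, a homotopy constructed in \cite{KM}, and a comparison of Hilbert functions.

The shortest earlier approach we know to the Gorenstein property in the Kustin-Miller construction is that of Papadakis and Reid \cite[Section 1]{PR}. They apply adjunction to the old ideal, compute the depth of the new one, and apply adjunction again. Expressing the generators in terms of resolutions is a further theorem, due to Papadakis \cite[Section 3]{Pa}. The resolution of the new ideal is not obtained in this way, and it is quoted from \cite{KM} in \cite{BP}.

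In this note one lemma replaces all of these steps. We resolve the module $J/\mfb$ instead of the ideals occurring in the links. The resolution has length $g-1$ and starts with two generators, which may be taken to be $y$ and $z$. Dividing by $z$ leaves $R/I$. The generators of $I$ then come from a substitution, and one exact sequence of Tor modules shows at once that $I$ is perfect, has grade $g$, and is Gorenstein. The same quotient gives the smaller resolution. No result of liaison or unprojection theory is assumed.

Several ingredients have earlier sources. Dualizing a mapping cone is the classical method of Peskine and Szpiro \cite{PS}. The module $J/\mfb$ is a shift of $\Hom(\mfa/\mfb, R/\mfb)$, which is central in \cite{PR} and \cite{Pa}. Its two generators appear in \cite[Lemma 1.1]{PR}, and a form of our Sequence \eqref{eq:key} appears in the alternative proof of Step 3 of \cite[Theorem 1.5]{PR}. The transposed comparison map is used in \cite{KM} and \cite{Pa}. Our contribution is to resolve this module first and to read everything else off its resolution.

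Section 2 collects the homological facts we need. The main theorem is proved in Section 3, and the resolution is derived in Section 4. Section 5 contains an example.


\section{Duality and mapping cones}

Let $R$ be a standard graded Gorenstein algebra over a field $k$. All ideals are homogeneous, and all modules are graded and finitely generated. We write $M^* = \Hom_R(M,R)$.

We use the following textbook facts (see \cite[Sections 1.4, 3.3, and 3.6]{BH}). A proper ideal $\mfc$ satisfies $\grade \mfc \le \pd R/\mfc$, and it is {\em perfect} if equality holds. Suppose $\mfc$ is perfect of grade $c$. Then the canonical module $\om_{R/\mfc}$ is a shift of $\Ext^c_R(R/\mfc,R)$. One calls $\mfc$ a {\em Gorenstein ideal} if, in addition, $R/\mfc$ is Gorenstein. This happens exactly when the last module in the minimal free resolution of $R/\mfc$ has rank one. If that module is $R(-w)$, then the resolution is isomorphic to its dual twisted by $-w$. In particular, the entries of its last map generate $\mfc$, and a basis of $R(-w)$ fixes an isomorphism $\Ext^c_R(R/\mfc,R) \cong (R/\mfc)(w)$. Adding to $\mfc$ an element of positive degree that is regular modulo $\mfc$ gives a Gorenstein ideal of grade $c+1$.

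Two ideals $I$ and $J$ containing a Gorenstein ideal $\mfc$ are {\em linked} by it, written $I \sim_{\mfc} J$, if $\mfc : I = J$ and $\mfc : J = I$.

The next lemma is a standard change of rings that goes back to Rees. We include its proof.

\begin{lemma} \label{lem:rees}
Let $\mfc$ be a Gorenstein ideal, with $c$ and $w$ as above, and let $M$ be an $R/\mfc$-module. Then $\Ext^i_R(M,R) = 0$ for $i < c$, and there is an isomorphism
\[
\Ext^c_R(M,R) \cong \Hom_R(M,R/\mfc)(w)
\]
that is natural in $M$ and is the one fixed above if $M = R/\mfc$.
\end{lemma}

\begin{proof}
The vanishing holds because $M$ is annihilated by a regular sequence of length $c$. Hence $\Ext^c_R(-,R)$ is left exact on $R/\mfc$-modules. Pulling back along maps $R/\mfc \to M$ defines a natural homomorphism $\Ext^c_R(M,R) \to \Hom_R(M, \Ext^c_R(R/\mfc,R))$. It is bijective if $M$ is free over $R/\mfc$. Since both sides are left exact, it is bijective for all $M$.
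\end{proof}

Finally, we fix signs for mapping cones. Let $\ffi: \mathbb{F} \to \mathbb{G}$ be a map of free resolutions that lifts an injection $M \to N$. Then $N/M$ is resolved by the modules $G_i \oplus F_{i-1}$ with the differentials
\[
\begin{bmatrix} -\partial^{\mathbb{G}}_i & \ffi_{i-1} \\ 0 & \partial^{\mathbb{F}}_{i-1} \end{bmatrix}.
\]
If $\ffi_0$ is split injective, then one may delete $F_0$ and replace $G_0$ by $G_0/\ffi_0(F_0)$.


\section{The Gorenstein property and the generators}

Let $\mfb \subset \mfa$ be Gorenstein ideals of grades $g-1$ and $g$. Denote by $\mathbb{A} = (A_i, a_i)$ and $\mathbb{B} = (B_i, b_i)$ the minimal free resolutions of $R/\mfa$ and $R/\mfb$, with
\[
A_g = R(-v) \quad \text{and} \quad B_{g-1} = R(-u).
\]
Let $\al: \mathbb{B} \to \mathbb{A}$ be a comparison map with $\al_0 = \id$. After choosing bases, $a_g^*$ and $\al_{g-1}^*$ are row vectors of the same length. The ideal generated by the entries of a row vector $r$ is denoted by $(r)$. Thus $(a_g^*) = \mfa$.

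Here is the theorem of G\"unt\"urk\"un and Nagel \cite[Theorem 3.1]{GN}.

\begin{theorem} \label{thm:main}
Suppose $d = u - v \ge 0$. Let $y \in \mfa$ be an element of degree $e$ with $\mfb : y = \mfb$, and put $J = (\mfb,y) : \mfa$.
\begin{itemize}
\item[(a)] The map $\om_{R/\mfa} \to \om_{R/(\mfb,y)}$ induced by $(\mfb,y) \subset \mfa$ is multiplication by an element $\om \in R$ of degree $d+e$, which can be normalized so that
\begin{equation} \label{eq:rel}
\om \, a_g^* \equiv (-1)^g \, y \, \al_{g-1}^* \pmod{\mfb}.
\end{equation}
\item[(b)] Let $f$ be an element of degree $d$ such that $z = \om + fy$ satisfies $\mfb : z = \mfb$, and put $I = (\mfb,z) : J$. Then $\mfa \sim_{(\mfb,y)} J \sim_{(\mfb,z)} I$, the ideal $I$ is Gorenstein of grade $g$, and
\begin{equation} \label{eq:gens}
I = \mfb + (\al_{g-1}^* + (-1)^g f a_g^*).
\end{equation}
\end{itemize}
\end{theorem}

The normalization in (a) is no restriction (see Remark \ref{rem:choice}). Note that $g \ge 2$, because $g=1$ would give $\mfb = 0$ and $u = 0 < v$.

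Set $S = R/\mfb$ and write $\ba$, $\bJ$, $\bI$ for the images of $\mfa$, $J$, $I$ in $S$. The map $\al$ restricts to a map between the resolutions of the ideals $\mfb$ and $\mfa$. Its cone $\mathbb{M}$ resolves $\ba$. It has $M_0 = A_1$ and, for $1 \le i \le g-1$,
\[
M_i = A_{i+1} \oplus B_i, \qquad
m_i = \begin{bmatrix} -a_{i+1} & \al_i \\ 0 & b_i \end{bmatrix},
\]
where the second row is absent if $i=1$.

\begin{lemma} \label{lem:J}
The complex $\mathbb{M}^*(-u)$ is a free resolution of $\bJ(e)$ of length $g-1$. Its augmentation maps the basis of
\[
A_g^*(-u) \oplus B_{g-1}^*(-u) = R(-d) \oplus R
\]
to $(-1)^g \om$ and $y$, for some $\om \in R$ of degree $d+e$. As an $S$-module, $\bJ$ is generated by $\om$ and $y$, subject only to the relations \eqref{eq:rel}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rees}, applied to $\mfb$, the complex $\mathbb{M}^*(-u)$ is a resolution of $\Ext^{g-1}_R(\ba,R)(-u) \cong \Hom_S(\ba,S)$. Every $\ffi \in \Hom_S(\ba,S)$ satisfies $y\ffi(x) = x \ffi(y)$ for all $x \in \ba$. Since $y$ is regular on $S$, evaluation at $y$ identifies $\Hom_S(\ba,S)$ with $(yS : \ba)(e) = \bJ(e)$. The inverse sends $s$ to multiplication by $s/y$.

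The map $a_1: M_0 \to B_0$ and the projections $M_i \to B_i$ form a map of complexes $\mathbb{M} \to \mathbb{B}$ that lifts the inclusion $\ba \to S$. By naturality in Lemma \ref{lem:rees}, the basis element of $B_{g-1}^*$ therefore corresponds to this inclusion, whose value at $y$ is $y$. Define $\om$ by writing the image of the basis element of $A_g^*$ as $(-1)^g \om$. The relations on these two generators are the columns of
\[
m_{g-1}^* = \begin{bmatrix} -a_g^* & 0 \\ \al_{g-1}^* & b_{g-1}^* \end{bmatrix}.
\]
The first block of columns gives \eqref{eq:rel}. The second one, which is absent if $g=2$, vanishes modulo $\mfb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Set $y = 0$ in the presentation of $\bJ$. This shows that $J/(\mfb,y)$ is generated by $\om$ and has annihilator $(a_g^*) = \mfa$. By Lemma \ref{lem:rees}, applied to $(\mfb,y)$, the map of canonical modules is a shift of the inclusion
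\[
\Hom_R(R/\mfa, R/(\mfb,y)) = J/(\mfb,y) \hookrightarrow R/(\mfb,y).
\]
Hence it is the map $R/\mfa \to R/(\mfb,y)$ given by multiplication by $\om$.

(b) Now set $z=0$ instead, that is, substitute $\om = -fy$ in \eqref{eq:rel}. This shows that $J/(\mfb,z)$ is generated by $y$ and that its annihilator is the right-hand side of \eqref{eq:gens}. By definition, this annihilator is $I$. We have proved \eqref{eq:gens}, and we have an exact sequence
\begin{equation} \label{eq:key}
0 \longrightarrow S(-d) \stackrel{z}{\longrightarrow} \bJ(e) \longrightarrow R/I \longrightarrow 0.
\end{equation}
Since $\pd \bJ \le g-1$, it yields injections
\[
\Tor_i^R(R/I,k) \hookrightarrow \Tor^R_{i-1}(S(-d),k) \quad \text{for } i \ge g.
\]
The target is one-dimensional for $i = g$ and zero for $i > g$. The ideal $I$ is proper because the generators in \eqref{eq:gens} have positive degree, as $d \ge 0$. It contains $(\mfb,z)$, and so $g \le \grade I \le \pd R/I \le g$. Thus $I$ is perfect of grade $g$ with last Betti number one, that is, $I$ is Gorenstein.

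It remains to check that both steps are links. We saw in (a) that $(\mfb,y) : J = \mfa$. Furthermore, \eqref{eq:rel} and \eqref{eq:gens} give
\begin{equation} \label{eq:bil}
y \bI = z \ba.
\end{equation}
Hence $zS : \bI = yzS : z\ba = yS : \ba = \bJ$, which says $(\mfb,z) : I = J$.
\end{proof}

\begin{remark} \label{rem:choice}
The map in (a) determines $\om$ only as a generator of $J/(\mfb,y)$. Any other choice has the form $\om' \equiv \lambda \om + cy \pmod{\mfb}$, where $0 \ne \lambda \in k$ and $c$ has degree $d$. It satisfies \eqref{eq:rel} for the maps
\[
a_g' = \lambda^{-1} a_g \quad \text{and} \quad \al'_{g-1} = \al_{g-1} + (-1)^g c \, a'_g ,
\]
which arise by rescaling the basis of $A_g$ and changing $\al$ by a homotopy. So the theorem covers every choice of $\om$.

Formula \eqref{eq:gens} does require that $\om$ and $\al$ be chosen compatibly. In \cite{GN} this is arranged within the proof, by taking the last component of a comparison map that extends $\al$. With the differentials displayed there, that component is $-\om$ modulo $\mfb$. We have chosen the sign for which \eqref{eq:gens} reads as in \cite[Theorem 3.1]{GN}.
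\end{remark}


\section{The free resolution}

Sequence \eqref{eq:key} also gives the resolution in \cite[Theorem 4.1]{GN}.

\begin{theorem} \label{thm:res}
In the situation of Theorem \ref{thm:main}, there is an exact sequence
\[
0 \longrightarrow (\mfa/\mfb)(-d) \longrightarrow R/\mfb \longrightarrow R/I \longrightarrow 0,
\]
and $I$ has a graded free resolution
\begin{multline*}
0 \to B_{g-1}(-d) \to
\begin{matrix} A_{g-1}(-d) \\ \oplus \\ B_{g-2}(-d) \end{matrix} \to
\begin{matrix} A_{g-2}(-d) \\ \oplus \\ B_{g-2} \\ \oplus \\ B_{g-3}(-d) \end{matrix} \to \cdots \\
\cdots \to
\begin{matrix} A_2(-d) \\ \oplus \\ B_2 \\ \oplus \\ B_1(-d) \end{matrix} \to
\begin{matrix} A_1(-d) \\ \oplus \\ B_1 \end{matrix} \to I \to 0.
\end{multline*}
Precisely, for $1 \le i \le g$ its $i$-th module from the right is the sum of $A_i(-d)$ (if $i \le g-1$), $B_i$ (if $i \le g-2$), and $B_{i-1}(-d)$ (if $i \ge 2$).
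\end{theorem}

\begin{proof}
By \eqref{eq:bil}, multiplication by $z/y$ maps $\ba(-d)$ isomorphically onto $\bI$. This gives the exact sequence.

Use self-duality to identify the complexes $\mathbb{A}^*(-v)$ and $\mathbb{B}^*(-u)$ with $\mathbb{A}$ and $\mathbb{B}$, by isomorphisms that are the identity of $R$ in homological degree zero. Then $\al_{g-i}^*$ becomes a map $\be_i: A_i(-d) \to B_{i-1}$. The resolution $\mathbb{N} = \mathbb{M}^*(-u)$ of $\bJ(e)$ has the modules $N_i = A_i(-d) \oplus B_i$ for $0 \le i \le g-2$ and $N_{g-1} = A_{g-1}(-d)$. Its differentials are
\[
n_i = \begin{bmatrix} -a_i & 0 \\ \be_i & b_i \end{bmatrix},
\]
without the second column if $i = g-1$. By Lemma \ref{lem:J}, the injection in \eqref{eq:key} lifts to a map $\zeta: \mathbb{B}(-d) \to \mathbb{N}$ with $\zeta_0(1) = ((-1)^g, f)$. The map $\zeta_0$ is split injective with cokernel $R$. Deleting $B_0(-d)$ from the cone of $\zeta$ as in Section 2 leaves the asserted resolution.
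\end{proof}

\begin{remark}
One can write down $\zeta$, and hence all the maps of the resolution. Transposing $\al$ shows $b_i \be_{i+1} = \be_i a_{i+1}$. So $\be\al$ is a map from the resolution of $\mfb(-d)$ to the resolution $\mathbb{B}$ of $S$. It induces the zero map to $S$, because \eqref{eq:rel} gives $y \be_1 \al_1 \equiv \pm \om b_1 \equiv 0 \pmod{\mfb}$. Hence there are maps $h_i: B_i(-d) \to B_i$ with $h_0 = 0$ and $\be_i \al_i = b_i h_i + h_{i-1} b_i$. Moreover, $\be_g = \al_0^*$ is an isomorphism. These identities show that we may take
\begin{align*}
\zeta_i &= \begin{bmatrix} (-1)^{g+i} \al_i \\ f \id - (-1)^{g+i} h_i \end{bmatrix} \quad \text{for } i \le g-2, \\
\zeta_{g-1} &= -\al_{g-1} + a_g \be_g^{-1} (f \id + h_{g-1}).
\end{align*}
Up to signs and the order of the summands, the cone then has the block form found in \cite{KM} and \cite{GN}. There a particular homotopy $h$ is constructed from the multiplicative structures. Here any homotopy with $h_0 = 0$ will do.
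\end{remark}


\section{An example}

We return to \cite[Example 3.2]{GN} in order to illustrate the normalization \eqref{eq:rel}.

\begin{example}
Let $R = k[x_1,x_2,x_3]$, where $k$ has characteristic zero, and let
\[
\mfb = (x_1^2 - x_3^2, \, x_2^2 - x_3^2) \subset \mfa = (x_1,x_2,x_3).
\]
Then $g = 3$ and $d = 1$. The Koszul complexes give
\[
a_3^* = \begin{bmatrix} x_1 & x_2 & x_3 \end{bmatrix} \quad \text{and} \quad
\al_2^* = \begin{bmatrix} x_2x_3 & x_1x_3 & x_1x_2 \end{bmatrix}.
\]
For $y = x_3^2$, Congruence \eqref{eq:rel} holds with $\om = -x_1x_2x_3$. Take $f = -cx_3$ with $c \in k$. The element $z = -x_3(x_1x_2 + cx_3^2)$ is regular modulo $\mfb$ exactly when $c \ne \pm 1$. In this case Theorem \ref{thm:main} produces the Gorenstein ideal
\begin{align*}
I &= \mfb + (x_2x_3 + cx_1x_3, \; x_1x_3 + cx_2x_3, \; x_1x_2 + cx_3^2) \\
  &= \mfb + (x_1x_3, \; x_2x_3, \; x_1x_2 + cx_3^2),
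\end{align*}
and Theorem \ref{thm:res} gives its resolution
\[
0 \to R(-5) \to R(-3)^5 \to R(-2)^5 \to I \to 0.
\]
The choice $c = 5$ recovers the ideal in \cite{GN}.
\end{example}


\end{document}
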